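# Magnetocrystalline Anisotropy Energy at Band Degeneracies: The λ² Law and Its Logarithmic Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the magnetocrystalline anisotropy energy $E_{anis}$ on the spin-orbit coupling $\lambda$ is derived, with controlled errors, for an arbitrary finite-range tight-binding ferromagnet. For all but finitely many Fermi energies, $E_{anis}$ is a convergent power series starting at $\lambda^2$, even if bands cross at the Fermi level. Whenever the density of states $\rho$ is finite, $E_{anis}=A\lambda^2\ln(1/\lambda)+O(\lambda^2)$ with an explicit $A$. For $d$-electron half-metals $|A|\le\rho/2$, and this bound is attained. The line degeneracy that has been invoked to explain the $\lambda^2$ law in fact violates it. We obtain its contribution through order $\lambda^2$ as a function of magnetization direction, temperature and Fermi energy. It can raise the fourfold in-plane anisotropy from order $\lambda^4$ to order $\lambda^2$.

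---

How band degeneracies at the Fermi level enter the magnetic anisotropy of metals has long been disputed. Second-order perturbation theory in the spin-orbit coupling (SOC) gives $E_{anis}\propto\lambda^2$ [1], but its denominators vanish where bands cross. Wang *et al.* [2] regarded the crossings as a $\lambda^3$ effect, while Daalderop *et al.* [3] considered them essential. Moos, Hübner and Bennemann [4] found $E_{anis}\propto\lambda^2$ numerically for Fe and Ni monolayers. They estimated that a dispersionless line of degeneracies also contributes in order $\lambda^2$, and they identified $\lambda$ as the temperature scale of the anisotropy. The estimate was carried over to thicker films [5]. Recent studies test perturbation theory against exact diagonalization for particular alloys and films [6,7], and Cinal [7] traced its failure to nearly degenerate pairs of states. To our knowledge, no general criterion for the $\lambda^2$ law and no error bound have been established.

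In this paper, we supply both, for any number of orbitals and layers. We prove that the perturbation series converges except at finitely many Fermi energies. We then bound the error of a cut-off second-order formula at every filling, and deduce exactly when the $\lambda^2$ law fails for a finite density of states. Finally, we solve the line degeneracy of Ref. [4]. The first step builds on the complex deformation of the Brillouin zone (BZ) [8,9] and on the positive-velocity estimates of Gérard and Nier [10]. The deformation of Ref. [9] is guaranteed only when no bands cross at the Fermi level [11], so we construct one that admits crossings. The logarithm has the same origin as that of Peierls and BCS theory [12].

As in Ref. [4], we compare band energies at fixed Hamiltonian parameters. Let $H(\mathbf k)=h_\uparrow(\mathbf k)\oplus h_\downarrow(\mathbf k)$ be a finite matrix built from real hopping integrals of finite range, so that $h_\sigma(-\mathbf k)=h_\sigma(\mathbf k)^T$. For magnetization along the unit vector $\mathbf m=\hat\zeta$, the on-site SOC is $\lambda V$ with

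$$
V=\frac12\begin{pmatrix} l_\zeta & l_\xi-il_\eta\\ l_\xi+il_\eta & -l_\zeta\end{pmatrix}.
$$

The matrices $l$ are imaginary and antisymmetric, and $b=\|V\|$ is independent of $\mathbf m$. We set $k_B$ and the lattice constant to one, use a fixed energy unit inside logarithms, and write $\langle\cdots\rangle$ for the BZ average. The grand potential and the free energy per cell at filling $n$ are

$$
\Omega=\langle \mathrm{Tr}\,\varphi_T(H+\lambda V-\mu)\rangle,\qquad F=\max_\mu\,(\Omega+\mu n),
$$

where $\varphi_T(x)=-T\ln(1+e^{-x/T})$ and $\varphi_0(x)=\min(x,0)$. The anisotropy is $F_{anis}=F(\mathbf m_1)-F(\mathbf m_2)$, and $E_{anis}$ is its value at $T=0$. In the examples, $\mathbf m_1=\hat z$ and $\mathbf m_2=\hat x$.

Put $G=(\mu_0+iy-H)^{-1}$, $\delta=\mu-\mu_0$ and $W=\lambda V-\delta$. The product formula for $\cosh$ gives the exact identity

$$
\Omega(\lambda,\mu)-\Omega(0,\mu_0)=\tfrac12\mathrm{Tr}\,W-\int d\nu_T(y)\,\langle\ln|\det(1-GW)|\rangle. \tag{1}
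$$

Here $\nu_T$ assigns weight $2T$ to each of $y=\pi T,3\pi T,\dots$, and $d\nu_0=dy/\pi$ on $y>0$. The $j$-th order term of the integral contributes $j^{-1}\int d\nu_T\,\mathrm{Re}\langle\mathrm{Tr}(GW)^j\rangle$.

No term is linear in $\lambda$, because the BZ average of any function of $h_\sigma$ is a symmetric matrix while $l_\zeta$ is antisymmetric. The coefficient of $\lambda^2$ is the usual one [1,7],

$$
K(\mathbf m;T)=\frac12\int d\nu_T\,\mathrm{Re}\langle\mathrm{Tr}(GV)^2\rangle=\frac12\Big\langle\sum_{a,a'}|V_{aa'}|^2\,\frac{f(x_a)-f(x_{a'})}{x_a-x_{a'}}\Big\rangle. \tag{2}
$$

In the last form, valid for $T>0$, $f$ is the Fermi function and the $x_a$ are the levels of $H$ measured from the chemical potential.

We first identify the Fermi energies at which degeneracies are harmless. Call $(\mathbf k,\mu)$ *critical* if some mixture of eigenstates of $H(\mathbf k)$ with energy $\mu$ has zero mean velocity. That is, $\mathrm{Tr}\,\varrho\nabla H=0$ for a density matrix $\varrho$ on that eigenspace. We then call $\mu$ a critical energy. For a single band this is the van Hove condition. A transverse crossing of two smooth Fermi lines is not critical, whereas two coinciding Fermi lines with opposite velocities are.

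**Result 1.** *There are only finitely many critical energies. Suppose that the Fermi energy $\mu_0$ of $H$ lies in a band and is not critical. Then there are constants $\lambda_0,T_0,C>0$ such that, for all $\mathbf m$, $|\lambda|<\lambda_0$ and $0\le T\le T_0$,*

$$
F(\lambda,\mathbf m)=F(0)+\lambda^2K(\mathbf m;T)+\sum_{j\ge3}\lambda^jK_j(\mathbf m;T),\qquad |K_j|\le C\lambda_0^{-j}, \tag{3}
$$

$$
|F_{anis}(T)-F_{anis}(0)|\le C\lambda^2T^2. \tag{4}
$$

Unless $H$ has a perfectly flat band, only finitely many fillings are thus excluded. Insulators are covered by ordinary perturbation theory.

To prove finiteness, write $\varrho=\Psi\Psi^\dagger$ with a square matrix $\Psi$. The critical energies are precisely the critical values of $\mathrm{Tr}\,\Psi^\dagger H(\mathbf k)\Psi$ on the product of the BZ torus and the sphere $\mathrm{Tr}\,\Psi^\dagger\Psi=1$. This is a polynomial function on a smooth real algebraic manifold, and such a function has finitely many critical values [13].

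Now let $\mu_0$ be noncritical. At each Fermi point the mean velocities form a compact convex set that avoids zero. Hence there is a vector $\mathbf u$ for which $\mathbf u\cdot\nabla H$ is positive definite on the eigenspace. Adding a large multiple of $(H-\mu_0)^2$ makes it positive definite on the whole space, at that point and nearby. Away from the Fermi surface, $\mathbf u=0$ suffices. A partition of unity yields a smooth periodic field $\mathbf u(\mathbf k)$ and constants $c,C_1>0$ with

$$
\mathbf u\cdot\nabla H+C_1(H-\mu_0)^2\ge c\quad\text{for all }\mathbf k. \tag{5}
$$

Consider

$$
M=\mu_0+iy-H(\mathbf k-is\mathbf u)=\mu_0+iy-H+is\,\mathbf u\cdot\nabla H+O(s^2).
$$

For a unit vector $\psi$, put $X=\|(H-\mu_0)\psi\|$. If $C_1X^2\ge c/2$, then $\|M\psi\|\ge\sqrt{X^2+y^2}-O(s)$. Otherwise Eq. (5) gives $\|M\psi\|\ge\mathrm{Im}\,\psi^\dagger M\psi\ge y+sc/2-O(s^2)$. For suitable $\kappa,s_0>0$ we therefore have

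$$
\|M^{-1}\|\le\frac1{\kappa(y+s)},\qquad y>0,\quad 0\le s\le s_0. \tag{6}
$$

By Stokes' theorem, the BZ integral of the holomorphic function $\mathrm{Tr}(GW)^j$ may be moved to $\mathbf k-is_0\mathbf u$. There it is bounded by a constant times $[(b|\lambda|+|\delta|)/\kappa(y+s_0)]^j$. For each $y>0$ the integrand of Eq. (1) is real analytic in $(\lambda,\delta)$, so it equals its Taylor series for $b|\lambda|+|\delta|<\kappa s_0$.

For positive decreasing $g$ we have $\int g\,d\nu_T\le(2/\pi)\int_0^\infty g\,dy$. The terms $j\ge2$ can thus be integrated and summed uniformly in $T$. The term $j=1$ is integrable because $\mathrm{Re}\,\mathrm{Tr}\,G=O(y^{-2})$. Consequently Eq. (1) extends to a bounded holomorphic function of $(\lambda,\delta)$ on a polydisc independent of $T$ and $\mathbf m$.

Moreover, $\nu_T$ is the midpoint rule for $\nu_0$. Its error is at most a constant times $T^2\int|\partial_y^2(\cdots)|\,dy$. Since $\partial_yG=-iG^2$, Eq. (6) shows that this holomorphic function differs from its $T=0$ value by $O(T^2)$.

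It remains to fix the filling. The bands through $\mu_0$ rise along $\mathbf u$ with positive, bounded slope, so the density of states $-\partial_\mu^2\Omega$ is positive. The implicit function theorem gives a holomorphic $\mu(\lambda,T)$ with $\mu(\lambda,T)-\mu(\lambda,0)=O(T^2)$. As $\Omega$ has no linear term, $\mu(\lambda,T)-\mu(0,T)=O(\lambda^2)$, which does not affect $F$ in second order. Cauchy's estimates give Eq. (3). The function $F_{anis}(T)-F_{anis}(0)$ is $O(T^2)$ on a fixed disc and has a double zero at $\lambda=0$. This gives Eq. (4) and completes the proof.

Noncritical crossings therefore belong to the convergent coefficient (2), and no part of the BZ need be discarded. With fixed spin axes, $V$ is constant and every function of $H$ is linear in $\mathbf m$. Hence $K_j$ has degree at most $j$ in $\mathbf m$, and the in-plane anisotropy of a square lattice is $O(\lambda^4)$.

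We turn to an estimate that holds at every filling. Let $\mu$ be the chemical potential of $H$, and let $N(\varepsilon)$ be the number of levels per cell with $|x_a|\le\varepsilon$. For $\lambda>0$ define

$$
w=b\lambda,\qquad\Theta=\max(T,w),\qquad\rho_*=\sup_{\varepsilon\ge w}\frac{N(\varepsilon)}{2\varepsilon}.
$$

The SOC weight of particle-hole pairs up to energy $\omega$ is

$$
S_{\mathbf m}(\omega)=\Big\langle\sum_{x_a\le0<x_{a'}\le x_a+\omega}|V_{aa'}|^2\Big\rangle .
$$

**Result 2.** *For every band structure, filling, temperature and $\lambda>0$,*

$$
\Big|F(\lambda,\mathbf m)-F(0)+\lambda^2\int_{\omega>\Theta}\frac{dS_{\mathbf m}(\omega)}{\omega}\Big|\le16\,\rho_*w^2. \tag{7}
$$

For the proof, let $g$ be even and decrease to zero with $|x|$. Integration by parts with $N(\varepsilon)\le2\rho_*\max(\varepsilon,w)$ gives

$$
\Big\langle\sum_ag(x_a)\Big\rangle\le2\rho_*\Big[w\,g(0)+\int_w^\infty g\,dx\Big]. \tag{8}
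$$

In particular, $\langle\sum_ae^{-|x_a|/\Theta}\rangle\le3\rho_*\Theta$, and $\langle\mathrm{Tr}\,G^\dagger G\rangle\le4\rho_*/y$ for $y\ge\pi w$. SOC moves each level, and hence the chemical potential, by at most $w$. We now make four replacements.

(i) Keep $\mu$ at its unperturbed value. By concavity in $\mu$, the error is at most $w\langle\sum_a[f(x_a-w)-f(x_a+w)]\rangle$. By Eq. (8) this is at most $4\rho_*w^2$.

(ii) If $T<w$, raise the temperature to $w$. Since $0\le\varphi_T(x)-\varphi_w(x)\le we^{-|x|/w}$, the difference $\Omega(\lambda)-\Omega(0)$ changes by at most $3e\rho_*w^2$.

(iii) Truncate Eq. (1) at second order. Now $y\ge\pi\Theta$, and $|\mathrm{Tr}(G\lambda V)^j|\le w^jy^{2-j}\,\mathrm{Tr}\,G^\dagger G$. The omitted terms total at most $2\rho_*w^3\int d\nu_\Theta\,y^{-2}\le\rho_*w^2/2$.

(iv) In Eq. (2), replace $f$ by a step function if $|x_a-x_{a'}|>\Theta$, and drop all other pairs. In both cases the difference quotient changes by at most $(e^{-|x_a|/\Theta}+e^{-|x_{a'}|/\Theta})/\Theta$. Since $\sum_{a'}|V_{aa'}|^2\le b^2$, the error is at most $3\rho_*w^2$.

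The four errors add up to less than $16\rho_*w^2$, which proves Eq. (7). The leading behavior at a critical energy can now be read off.

**Result 3.** *Let $T=0$ and $N(\varepsilon)=O(\varepsilon)$. Then the limits $\rho=\lim_{\varepsilon\to0}N(\varepsilon)/2\varepsilon$ and $Q(\mathbf m)=\lim_{\omega\to0}S_{\mathbf m}(\omega)/\omega$ exist, and*

$$
E_{anis}=-[Q(\mathbf m_1)-Q(\mathbf m_2)]\,\lambda^2\ln(1/\lambda)+O(\lambda^2),\qquad0\le Q\le\tfrac12b^2\rho. \tag{9}
$$

*Thus $E_{anis}=O(\lambda^2)$ if and only if $Q(\mathbf m_1)=Q(\mathbf m_2)$. If the SOC acts on $d$ shells and only one spin direction has states at $\mu$, then*

$$
|E_{anis}|\le\tfrac12\rho\lambda^2\ln(1/\lambda)+O(\lambda^2), \tag{10}
$$

*and the constant $\frac12$ is optimal.*

We use the theorem of Comte, Lion and Rolin [14]: the volumes of a bounded, globally subanalytic family of sets are polynomials in globally subanalytic functions of the parameter and their logarithms. It applies to $N$ and $S_{\mathbf m}$, whose integrands are bounded semialgebraic functions of $\cos k_i$, $\sin k_i$ and the parameter. Subanalytic functions of one variable have convergent fractional power series. So $N$ and $S_{\mathbf m}$ expand in terms $\omega^r\ln^p\omega$, with $r$ in a discrete set and $p$ bounded.

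Because $S_{\mathbf m}\le b^2N=O(\omega)$, both limits exist and $S_{\mathbf m}=Q\omega+O(\omega^{1+\alpha})$ for some $\alpha>0$. Inserting this in Eq. (7) gives the expansion (9).

By step (iv), $-K(\mathbf m;w)=Q\ln(1/w)+O(1)$. On the other hand, $|\mathrm{Tr}(GV)^2|\le b^2\,\mathrm{Tr}\,G^\dagger G$, and $\langle\mathrm{Tr}\,G^\dagger G\rangle=[\pi\rho+o(1)]/y$ as $y\to0$. Equation (2) then gives $Q\le b^2\rho/2$. In a half-metal, $Q$ involves only the block $\pm l_\zeta/2$ of $V$. For $d$ electrons this block has norm one, and Eq. (10) follows.

For optimality, give the minority orbitals $xy$ and $x^2-y^2$ the energies $\pm t\,p^j$, where $p=\cos k_x+\cos k_y-1$ and $j$ is odd. Let the pair hold one electron and be separated from all other levels by a gap, so that these contribute $O(\lambda^2)$. The SOC element within the pair has modulus $\lambda|m_z|$. Hence

$$
E_{anis}=-\Big\langle\sqrt{t^2p^{2j}+\lambda^2}-|t\,p^j|\Big\rangle+O(\lambda^2).
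$$

For $j=1$ this equals $-\frac12\rho\lambda^2\ln(1/\lambda)+O(\lambda^2)$, which completes the proof.

For a divergent density of states, $N=O(\varepsilon^\beta)$ with $\beta<1$, Eq. (7) gives $E_{anis}=O(\lambda^{1+\beta})$. The same example attains this order with $\beta=1/j$.

We now solve the line degeneracy of Ref. [4]. Consider a film with real $h_\sigma(\mathbf k)$, as for an inversion-symmetric monolayer. Suppose that exactly two bands have energy $\mu_0$ along a union $\mathcal C$ of disjoint closed analytic curves, with normal slopes $v_1>0$ and $-v_2<0$. The rest of the Fermi surface is assumed noncritical. With $\gamma=V_{12}$ and arc length $\ell$, define

$$
\Delta=\frac{2\sqrt{v_1v_2}}{v_1+v_2}\,\lambda|\gamma|,\qquad d\rho=\Big(\frac1{v_1}+\frac1{v_2}\Big)\frac{d\ell}{(2\pi)^2}.
$$

If the orbital matrix element of $\mathbf l$ between the two states is $i\mathbf L$, then $|\gamma|=|\mathbf L\cdot\mathbf m|/2$ for parallel spins and $|\gamma|=|\mathbf L\times\mathbf m|/2$ for opposite spins.

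**Result 4.** *For $T=O(\lambda)$ and $\delta=\mu-\mu_0=O(\lambda)$,*

$$
\Omega(\lambda,\mathbf m)-\Omega(0)=\lambda^2R(\mathbf m)-\int_{\mathcal C}B(\Delta,\delta,T)\,d\rho+O(\lambda^{5/2}), \tag{11}
$$

$$
B=\lim_{\Lambda\to\infty}\Big\{\pi\int_0^\Lambda d\nu_T\,\mathrm{Im}\big[\sqrt{z^2-\Delta^2}-z\big]-\tfrac12\Delta^2\ln\Lambda\Big\},\qquad z=\delta+iy. \tag{12}
$$

*The root has positive imaginary part. The quadratic form $R$, given in Eq. (15), is independent of $\lambda$, $\delta$ and $T$. At the filling corresponding to $\mu_0$, Eq. (11) holds for $F$ with $\delta=0$.*

To derive this, let $P=\det(\mu_0+z-H-\lambda V)$. By Eq. (1), the left side of Eq. (11) is $-\int d\nu_T\,\Phi$, where $\Phi=\langle\ln|P(\lambda)/P(0)|\rangle$. Since $h_\sigma$ is real, $\partial_\lambda P=0$ at $\lambda=0$ for every $\mathbf k$.

Surround $\mathcal C$ by a narrow strip $|q|<r$, with an analytic transverse coordinate $q$ chosen so that $d^2k=d\ell\,dq$. Outside the strip, Eq. (6) applies with $\mathbf u=0$ near the boundary. That region contributes $O(\lambda^2)$ to $\Phi$, uniformly in $y$.

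Inside the strip, the Taylor series of $P$ in $(q,z,\lambda)$ begins with a nonzero multiple of

$$
(z-v_1q)(z+v_2q)-\lambda^2|\gamma|^2 .
$$

The Weierstrass preparation theorem gives $P=U\,(q-q_+)(q-q_-)$, where $U\neq0$ and the coefficients of the quadratic are analytic. By uniqueness of Weierstrass division, neither $U$ nor these coefficients have a term linear in $\lambda$. At $\lambda=0$ the roots are real analytic functions $z/v_1+\cdots$ and $-z/v_2+\cdots$. For $y>0$ no root is real, so one stays in each half-plane. The discriminant has the form

$$
(q_+-q_-)^2=z^2\chi(z)^2+\lambda^2\tau(z,\lambda),\qquad\chi(0)=\frac1{v_1}+\frac1{v_2},\quad\tau(0,0)=-\frac{4|\gamma|^2}{v_1v_2}, \tag{13}
$$

with $\chi$ and $\tau$ analytic.

We integrate over $q$ using

$$
\int_{-r}^r\ln|q-q_\pm|\,dq=\pi|\mathrm{Im}\,q_\pm|+\mathrm{Re}\big[(r-q_\pm)\ln(r-q_\pm)+(r+q_\pm)\ln(r+q_\pm)\big]-2r .
$$

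Summed over both roots, the square bracket is analytic in the coefficients of the quadratic. Like $\ln|U|$, it changes only by $O(\lambda^2)$. What remains is the change of $\pi|\mathrm{Im}(q_+-q_-)|$.

Take a large constant $C_2$. For small $y\ge C_2\lambda$, the derivatives of $\sqrt{z^2\chi^2+\lambda^2\tau}-z\chi$ with respect to $\chi$ and $\tau$ are $O(\lambda^2/|z|)$. Replacing $\chi$ and $\tau$ by their values at zero therefore costs $O(\lambda^2)$. For $y<C_2\lambda$, this replacement alters Eq. (13) by $O(\lambda^3)$, and hence $|\mathrm{Im}(q_+-q_-)|$ by $O(\lambda^{3/2})$. Thus

$$
\Phi=\pi\int_{\mathcal C}d\rho\;\mathrm{Im}\big[\sqrt{z^2-\Delta^2}-z\big]+
\begin{cases}O(\lambda^2),&y\ge C_2\lambda,\\ O(\lambda^{3/2}),&y<C_2\lambda.\end{cases} \tag{14}
$$

Split the frequency integral at $\Lambda=\lambda^{1/2}$. By Eq. (14), the part $y<\Lambda$ contributes $-\int d\rho\,(B+\frac12\Delta^2\ln\Lambda)+O(\lambda^{5/2})$.

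For $y>\Lambda$ we expand in $\lambda$ and use $\langle\mathrm{Tr}\,G^\dagger G\rangle=O(1/y)$. Dropping the orders $j\ge3$ costs $O(\lambda^3/\Lambda)$. So does setting $T=\delta=0$ in the second order. Letting $\lambda\to0$ at fixed $y$ in Eq. (14) shows that $\mathrm{Re}\langle\mathrm{Tr}(GV)^2\rangle=-(\pi/\lambda^2y)\int\Delta^2d\rho+O(1)$. Hence the limit

$$
R(\mathbf m)=\lim_{\Lambda'\to0}\Big\{\frac1{2\pi}\int_{\Lambda'}^\infty\mathrm{Re}\langle\mathrm{Tr}(GV)^2\rangle\,dy-\frac{\ln\Lambda'}{2\lambda^2}\int_{\mathcal C}\Delta^2d\rho\Big\} \tag{15}
$$

exists and is approached with error $O(\Lambda')$. The part $y>\Lambda$ therefore contributes $\lambda^2R+\frac12\ln\Lambda\int\Delta^2d\rho+O(\lambda^{5/2})$. Adding the two parts proves Eq. (11).

At fixed filling, $\Omega+\mu n$ is concave in $\delta$ and has its maximum at $\delta=O(\lambda)$. It is even in $\delta$ up to $O(\lambda^{5/2})$, because $B$ is even and the unperturbed density of states is smooth at $\mu_0$. By concavity, its value at $\delta=0$ equals the maximum to this accuracy. This completes the proof.

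At $T=\delta=0$ the integral (12) is elementary, and

$$
F(\lambda,\mathbf m)-F(0)=\lambda^2R(\mathbf m)-\frac12\int_{\mathcal C}\Delta^2\Big(\ln\frac2\Delta+\frac12\Big)d\rho+O(\lambda^{5/2}). \tag{16}
$$

The estimate of Refs. [4,5] counts the states within about $\lambda$ of the crossing. The dominant contribution comes instead from the tails between $\lambda$ and the bandwidth, which supply the logarithm. For the same reason, the contribution survives when the Fermi level leaves the gap: at $T=0$ and $|\delta|\gg\Delta$, $B\simeq\frac12\Delta^2\ln(1/|\delta|)$.

The orbital symmetry of the square monolayer provides such lines. Consider the nearest-neighbor Slater–Koster model [15] with $t_\sigma<0<t_\pi$ and without $\delta$ bonds:

$$
h_\downarrow=2c_x\big[t_\sigma\Pi_{3x^2-r^2}+t_\pi(\Pi_{xy}+\Pi_{zx})\big]+2c_y\big[t_\sigma\Pi_{3y^2-r^2}+t_\pi(\Pi_{xy}+\Pi_{yz})\big]+\epsilon_0\Pi_{xy}.
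$$

Here $c_i=\cos k_i$, and $\Pi$ projects on the indicated orbital. We take $\mu=0$, with the majority band below a gap. A crystal field $\epsilon_0\neq0$ moves the $xy$ saddle point away from $\mu$.

On the lines $k_y=\pm\pi/2$, the orbitals $yz$ and $y^2-z^2$ both have zero energy. This is the pair of bands to which Ref. [4] attributes the main peak for Fe parameters. Their slopes have opposite signs and magnitudes $2t_\pi$ and $\frac32|t_\sigma|$, and $|\gamma|=|m_x|$. The lines $k_x=\pm\pi/2$ behave likewise, with $|\gamma|=|m_y|$.

Since the lines intersect, we use Result 3. The product of the two $e_g$ energies is $3t_\sigma^2c_xc_y$, so each has modulus at least $\frac34|t_\sigma|\min(|c_x|,|c_y|)$. It follows that $N(\varepsilon)=O(\varepsilon)$. Discs of radius $r$ around the finitely many points where Fermi lines meet contribute $O(r\omega)$ to $S_{\mathbf m}$, and they drop out of $Q$ as $r\to0$. Elsewhere, a line element contributes $2|\gamma|^2d\ell/[(2\pi)^2(v_1+v_2)]$ to $Q$. Each family of lines has length $4\pi$, so

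$$
E_{anis}=\frac{4}{\pi(4t_\pi+3|t_\sigma|)}\,\lambda^2\ln\frac1\lambda+O(\lambda^2). \tag{17}
$$

The easy axis lies in the plane, as for the peak in Ref. [4], but $E_{anis}/\lambda^2$ diverges. Equation (17) persists if $\delta$ bonds or level shifts of order $\lambda$ are added to $H-\mu$. Such terms keep $\rho_*$ bounded and, by the resolvent identity, change $K(\mathbf m;w)$ only by $O(1)$.

A single point can also produce the logarithm. Suppose that the only degeneracy at $\mu$ is the $(zx,yz)$ doublet at the zone center, with real $h_\sigma$ and $N(\varepsilon)=O(\varepsilon)$. Let its branches be $k^2e_\pm(\phi)$ to leading order, with $e_-<0<e_+$. Then $|\gamma|=|m_z|/2$, and

$$
Q=\frac{m_z^2}{32\pi^2}\int_0^{2\pi}\frac{d\phi}{e_+-e_-},
$$

which favors perpendicular magnetization. This doublet is the one modeled in Ref. [7], and the logarithmic susceptibility of a quadratic band touching is known [16]. Equation (9) converts it into the asymptotics of the full anisotropy energy.

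Equation (16) also changes the angular dependence, since $\Delta^2\ln\Delta$ is not a polynomial in $\mathbf m$. As an example with square symmetry, put $p_\pm=1\pm(c_x-c_y)$. Give the minority orbitals $zx$, $yz$ and $xy$ the energies $tp_+$, $tp_-$ and $-tp_+p_-/2$, and keep all other levels away from $\mu_0=0$. The curves $p_+=0$ and $p_-=0$ are disjoint, and each carries half of the density of states $\rho$. On them $\Delta=\lambda|m_x|/2$ and $\Delta=\lambda|m_y|/2$, respectively. By symmetry, $R$ is isotropic in the plane. For in-plane magnetization at angle $\phi$ and $T=0$, we obtain

$$
F(\phi)-F(0^\circ)=\frac{\rho\lambda^2}{16}\big(\cos^2\!\phi\,\ln|\cos\phi|+\sin^2\!\phi\,\ln|\sin\phi|\big)+O(\lambda^{5/2}). \tag{18}
$$

The diagonals are favored by $\rho\lambda^2\ln2/32$. This fourfold anisotropy is two powers of $\lambda$ larger than at any noncritical filling.

The temperature dependence separates the two cases as well. At a line degeneracy, Eq. (12) shows that $B(\Delta,0,T)-B(\Delta,0,0)$ equals $\Delta^2$ times a universal function of $T/\Delta$. For $T\gg\Delta$,

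$$
B\simeq\tfrac12\Delta^2\ln\frac{2e^{\gamma_E}}{\pi T},
$$

where $\gamma_E$ is Euler's constant. This is quadratic in $\mathbf m$, so the term (18) disappears on the scale $T\sim\lambda$. At a noncritical filling, by contrast, Eq. (4) gives a temperature scale that stays finite as $\lambda\to0$. For weak SOC, the scale $\lambda$ reported in Ref. [4] therefore signals a nearby critical energy.

In conclusion, the $\lambda^2$ law holds as the first term of a convergent series at all but finitely many Fermi energies of any finite-range tight-binding ferromagnet. At the remaining energies, a finite density of states permits only one larger term, $\lambda^2\ln(1/\lambda)$. Its coefficient is given by Eq. (9) and obeys the sharp bound (10) in $d$-electron half-metals. These statements concern the band energy at fixed exchange splitting, so self-consistency and spin waves are not included. The radius $\lambda_0$ depends on the band structure and need not exceed the physical SOC of a given material, whereas the bound (7) holds at any coupling.

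---

[1] P. Bruno, Phys. Rev. B **39**, 865 (1989).

[2] D.-S. Wang, R. Wu, and A. J. Freeman, Phys. Rev. Lett. **70**, 869 (1993).

[3] G. H. O. Daalderop, P. J. Kelly, and M. F. H. Schuurmans, Phys. Rev. Lett. **71**, 2165 (1993); Phys. Rev. B **50**, 9989 (1994).

[4] T. H. Moos, W. Hübner, and K. H. Bennemann, arXiv:cond-mat/9502112.

[5] A. Lessard, T. H. Moos, and W. Hübner, Phys. Rev. B **56**, 2594 (1997).

[6] M. Blanco-Rey, J. I. Cerdá, and A. Arnau, arXiv:1811.12100.

[7] M. Cinal, arXiv:2507.08233.

[8] C. Gérard, Bull. Soc. Math. France **118**, 27 (1990).

[9] I. Duchemin, L. Genovese, E. Letournel, A. Levitt, and S. Ruget, J. Comput. Phys. **477**, 111928 (2023).

[10] C. Gérard and F. Nier, J. Funct. Anal. **152**, 202 (1998). They obtain a Mourre estimate outside a discrete set of thresholds. The finiteness statement in Result 1 and Eq. (5) are elementary matrix analogues.

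[11] E. Lallinec and A. Levitt, arXiv:2603.29457.

[12] R. E. Peierls, *Quantum Theory of Solids* (Clarendon, Oxford, 1955); J. Bardeen, L. N. Cooper, and J. R. Schrieffer, Phys. Rev. **108**, 1175 (1957).

[13] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998), Chap. 9 (semialgebraic Sard theorem).

[14] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); J.-M. Lion and J.-P. Rolin, Ann. Inst. Fourier **48**, 755 (1998).

[15] J. C. Slater and G. F. Koster, Phys. Rev. **94**, 1498 (1954).

[16] K. Sun, H. Yao, E. Fradkin, and S. A. Kivelson, Phys. Rev. Lett. **103**, 046811 (2009).
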